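\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{mainthm}{Theorem~\ref{main}}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Proj}{Proj}

\title{Common degenerations of\\ phylogenetic toric varieties on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
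\maketitle

\begin{abstract}
We give a short elementary proof of Buczy\'nska's theorem that the
deformation class of the phylogenetic model of a connected trivalent graph
is determined by the number of leaves and the first Betti number.
Two models related by a mutation have the same limit under one explicit
rescaling of the coordinates, and this can be read off from monomials.
The equality of the multigraded Hilbert functions follows at once.
\end{abstract}

{\footnotesize
\noindent\textit{2020 Mathematics Subject Classification.}
Primary: 14M25; Secondary: 13P10, 14D06.\\
\noindent\textit{Keywords:} binary symmetric model, initial ideal,
Hilbert function.\par}

\tableofcontents

\section{Introduction and background}

The binary symmetric model of evolution on a trivalent tree gives rise to a
projective toric variety. Buczy\'nska and Wi\'sniewski \cite{BW} discovered
that, up to deformation, this variety depends only on the number of leaves.
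Buczy\'nska \cite{Bu} extended the construction and the result to trivalent
graphs. This note gives a simpler proof of her theorem \cite[Thm~3.5]{Bu}.

\begin{mainthm}
Let $\cG$ and $\cG'$ be connected trivalent graphs, each having $n$ leaves and
first Betti number $g$. Then their models $X(\cG)$ and $X(\cG')$ are
deformation equivalent in the projective toric variety
$\PP_{g,n}=\PP^{2^{n+2g-1}-1}\git(\CC^*)^g$.
\end{mainthm}

In Sections~\ref{s_motivation} and~\ref{s_literature} we explain the idea and
compare it with earlier work, and in Section~\ref{s_flat} we fix the
terminology for families. Section~\ref{s_models} recalls the models and their
embeddings, with proofs, so that no result of \cite{BW} or \cite{Bu} is assumed.
The new argument is in Section~\ref{s_general}. Section~\ref{s_integral} is a
complement, showing that the families can be chosen with integral fibers.
In Section~\ref{s_hilbert} we deduce the equality of Hilbert functions.

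\subsection{Motivation --- the third tree}\label{s_motivation}

The four branches around an inner edge of a trivalent tree can be paired in
three ways. A mutation replaces one pairing by a second one. We use the
\emph{third} pairing to give each coordinate a weight, $0$ or $1$, and
degenerate both models with respect to these weights. Such a degeneration is
flat by construction. The only thing to check is that the two limits coincide,
and this is a count of the factors of a monomial (Lemma~\ref{key}).
Cycles need no separate treatment: they only restrict the set of monomials
under consideration.

\subsection{Deformations of graph models in the literature}
\label{s_literature}

The proofs in \cite{BW} and \cite{Bu} start from a two-parameter family of
intersections of two quadrics in $\PP^7$. This family is multiplied by the model
of the rest of the graph and pushed down a GIT quotient. The result is shown to
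be a local complete intersection in an auxiliary variety. Flatness then comes
from the Cohen--Macaulay property of normal toric varieties and the flatness
criterion for equidimensional maps. We keep from these papers the strategy of
proceeding one mutation at a time, but use none of the steps just listed.
In particular, we do not need generators of the ideal of any model.

Sturmfels and Xu \cite{SX} obtained all tree models with a given number of
leaves as sagbi degenerations of a Cox--Nagata ring, using the equality of
Hilbert functions from \cite{BW}. Manon \cite{Ma} obtained the graph models as
degenerations of algebras of $\mathrm{SL}_2$ conformal blocks, using the
factorization rules. These deeper results also identify a general deformation
of the models, which we do not attempt.

Several of our ingredients are known. The degeneration by a weight is the usual
Gr\"obner degeneration \cite[\S15.8]{Ei}. The exchange used in Lemma~\ref{key}
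is one of the quadratic relations of Sturmfels and Sullivant \cite{SS}.
Formula~\eqref{shift} agrees with a piecewise linear bijection of Wakabayashi
\cite{Wa}, studied further by Fernandes, de Pina, Ram\'irez Alfons\'in and
Robins \cite{FPRR}, where it serves to compare polytopes and their lattice
points. Mutating only inside a spanning tree appears in both \cite{Bu} and
\cite{FPRR}. Finally, Escobar and Harada \cite{EH} use a common monomial basis
for the toric degenerations of $\mathrm{Gr}(2,N)$ given by adjacent trees.
In their setting both toric ideals are known beforehand to be initial ideals of
a single ideal. What we add is the choice of the weight and the direct proof
that it gives two phylogenetic models the same limit.

\subsection{Families over the affine line.}\label{s_flat}

As in \cite{BW}, closed subschemes of a projective variety $Z$ are called
\textbf{deformation equivalent in $Z$} if they lie in the same connected
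component of the Hilbert scheme of $Z$. This holds when they are joined by a
chain of flat families in $Z\times\Aff^1$.

Let $Z=\Proj R$, and let $Q$ be a graded quotient of $R[t]$, where $\deg t=0$.
Then $\Proj Q$ is a closed subscheme of $Z\times\Aff^1$, and its fiber over
$c\in\CC$ is defined by the kernel of $R\to Q/(t-c)Q$. If $Q$ is a free
$\CC[t]$-module, then the family is flat, since the rings of its standard affine
charts are direct summands of localizations of $Q$. We need nothing else about
flatness.

\section{Models of trivalent graphs}\label{s_models}

\subsection{Graphs, trees and mutations.}

Graphs are finite and connected, and may have loops and multiple edges.
In a \textbf{trivalent} graph each vertex is either a \textbf{leaf}, of valency
one, or an \textbf{inner vertex}, of valency three. The edges ending in leaves
are \textbf{petioles} and the others are \textbf{inner edges}. We assume that
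there is an inner vertex. This excludes only the single edge, which is the
unique graph with $(g,n)=(0,2)$.

Fix $g$ and $n$, and put $N=n+2g$. From now on a \textbf{tree} is a trivalent
tree with the set of leaves $[N]=\{1,\dots,N\}$. From a tree $\cT$ we form a
graph $\cG(\cT)$ by joining the petioles of the leaves $n+2i-1$ and $n+2i$ into
one edge, for $i=1,\dots,g$. Every trivalent graph with $n$ numbered leaves and
first Betti number $g$ has this form: cut the $g$ edges outside a spanning tree.

An edge $e$ of $\cT$ splits $[N]$ into two \textbf{sides}, and $B_e$ will denote
either of them. If $e_0$ is an inner edge, the four adjacent edges lead to four
branches, whose sets of leaves form a partition
\begin{equation}\label{partition}
[N]=B_1\sqcup B_2\sqcup B_3\sqcup B_4 .
\end{equation}
Number them in any way such that $B_1\cup B_2$ is a side of $e_0$.
A \textbf{mutation along $e_0$} interchanges the second and the third branch, so
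that $B_1\cup B_3$ becomes a side of $e_0$. Every other edge keeps its sides,
and one of these is contained in some $B_i$.

\begin{lem}[Robinson \cite{Ro}]\label{connected}
Any two trees are joined by a sequence of mutations.
\end{lem}

\begin{proof}
For $N=3$ there is only one tree, so let $N>3$. Suppose that the path from the
leaf $N$ to the leaf $N-1$ contains an inner edge. Mutate along the first such
edge so as to pair the branch $\{N\}$ with the branch containing $N-1$. This
shortens the path. Hence we may assume that in both trees these two leaves have
a common neighbor. Delete them with their petioles, regard the neighbor as a
leaf, and use induction on $N$.
\end{proof}

\subsection{Quotient and cone.}

Let $\cG$ be a trivalent graph with the set of edges $\cE$. A \textbf{state} at
an inner vertex $v$ is one of the four subsets of even size of the three
half-edges at $v$. Let $\PP^3_v$ have coordinates indexed by these states.
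A half-edge at $v$ defines an action of $\CC^*$ on $\PP^3_v$, with weight $1$ on
the states containing it and weight $0$ on the others. An inner edge acts on
$\prod_v\PP^3_v$ by the difference of the weights of its two halves.

\begin{defin}[\cite{Bu}]
The \textbf{model} $X(\cG)$ is the GIT quotient of $\prod_v\PP^3_v$ by the
actions of all inner edges. That is, it is $\Proj$ of the ring of invariants in
$\bigoplus_{d\ge0}\bigotimes_v H^0(\PP^3_v,\mathcal{O}(d))$.
\end{defin}

A monomial of degree $d$ in the latter ring is a choice of a multiset of $d$
states at each inner vertex. If the half-edges at $v$ are used $a$, $b$ and $c$
times, then the multiplicities of the four states are
\begin{equation}\label{states}
\frac{a+b-c}2,\qquad \frac{a-b+c}2,\qquad \frac{-a+b+c}2,\qquad
d-\frac{a+b+c}2 .
\end{equation}
The monomial is invariant exactly when the two halves of each inner edge are
used equally often. Therefore $X(\cG)=\Proj\CC[\tau(\cG)]$, where the
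\textbf{cone} $\tau(\cG)$ consists of those $(d,u)\in\ZZ\times\ZZ^{\cE}$ for
which, at each inner vertex, the values $a,b,c$ of $u$ make the numbers
\eqref{states} non-negative integers. We write $\chi^\omega$ for the monomial
corresponding to $\omega\in\tau(\cG)$. Note that $\tau(\cG(\cT))$ is the subset
of $\tau(\cT)$ on which joined petioles have equal values.

\subsection{Embedding.}

Let $S$ be the polynomial ring over $\CC$ in the $2^{N-1}$ variables $x_A$,
where $A\subset[N]$ has even size. For $B\subset[N]$ and a monomial
$m=x_{A_1}\cdots x_{A_d}$ put
\[
\nu_B(m)=\#\{\,j : |A_j\cap B| \text{ is odd}\,\}.
\]
Then $\nu_B(mm')=\nu_B(m)+\nu_B(m')$ and $\nu_B=\nu_{[N]\setminus B}$.
For a tree $\cT$ define
\[
\varphi_{\cT}(m)=\bigl(\deg m,\ (\nu_{B_e}(m))_{e\in\cE(\cT)}\bigr).
\]
The non-empty fibers of $\varphi_{\cT}$ will be called \textbf{$\cT$-classes}.
The next lemma is due to \cite{BW}.

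\begin{lem}\label{onto}
The image of $\varphi_{\cT}$ is $\tau(\cT)$.
\end{lem}

\begin{proof}
The elements of degree one in $\tau(\cT)$ correspond to \emph{networks}, that
is, sets of edges containing an even number of edges at each inner vertex. The
three branches at an inner vertex partition $[N]$, so each $\varphi_{\cT}(x_A)$
is a network. Conversely, let $A$ be the set of leaves reached by a network.
Adding the parity conditions on either side of an edge $e$, we see that $e$ is
in the network if and only if $|A\cap B_e|$ is odd. So $|A|$ is even and the
network is $\varphi_{\cT}(x_A)$.

It remains to write each $(d,u)\in\tau(\cT)$ with $d>0$ as a sum of networks.
View it as a multiset of $d$ states at each inner vertex. Pick one of the states
at one vertex and move outwards. If the state just picked uses an inner edge
$e$, then $u_e>0$, so some state at the other end uses $e$. If it avoids $e$,
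then $u_e<d$, so some state at the other end avoids $e$. As there are no cycles,
we can pick compatible states everywhere. They form a network, and removing them
leaves an element of $\tau(\cT)$ of degree $d-1$.
\end{proof}

Let $(\CC^*)^g$ act on $S$ so that the $i$-th weight of a monomial $m$ is
$\nu_{\{n+2i-1\}}(m)-\nu_{\{n+2i\}}(m)$. Let $R\subset S$ be the ring of
invariants. It is spanned by monomials, it does not depend on a tree, and by
definition
\[
\PP_{g,n}=\PP^{2^{N-1}-1}\git(\CC^*)^g=\Proj R .
\]
Let $\cG=\cG(\cT)$. A monomial $m$ lies in $R$ if and only if
$\varphi_{\cT}(m)\in\tau(\cG)$. By Lemma~\ref{onto}, \emph{the monomials of $R$
form a union of $\cT$-classes, one for each element of $\tau(\cG)$.} Thus we
have a surjection
\begin{equation}\label{embedding}
R\longrightarrow\CC[\tau(\cG)],\qquad m\longmapsto\chi^{\varphi_{\cT}(m)} .
\end{equation}
It defines the embedding $X(\cG)\subset\PP_{g,n}$ of \cite{Bu}. The embedding
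depends on the choice of $\cT$, and all that follows holds for every choice.

\section{Flat families}

\subsection{Key example.}

The following example illustrates the proof but is not used in it.

\begin{ex}[$N=4$]
The models of the trees $12|34$ and $13|24$ are given in $\PP^7$ by setting
$t=1$ in the ideals
\begin{align*}
&(\,x_{12}x_{34}-t^2x_{\emptyset}x_{1234},\quad
   x_{13}x_{24}-t^2x_{14}x_{23}\,),\\
&(\,x_{12}x_{34}-t^2x_{14}x_{23},\quad
   x_{13}x_{24}-t^2x_{\emptyset}x_{1234}\,).
\end{align*}
Varying $t\ne0$ rescales $x_{12},x_{34},x_{13},x_{24}$. These are the variables
whose networks in the third tree $14|23$ use the inner edge. At $t=0$ both
ideals become $(x_{12}x_{34},\,x_{13}x_{24})$. For $(g,n)=(1,2)$ all the above
quadrics lie in $R$. There they give a common limit for the models of the graph
with a loop and the graph with a double edge.
\end{ex}

\subsection{General case.}\label{s_general}

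Let $\cT'$ be obtained from $\cT$ by a mutation along $e_0$, with the partition
\eqref{partition}. Abbreviate $\nu_i=\nu_{B_i}$ and $\nu_{ij}=\nu_{B_i\cup B_j}$.
The maps $\varphi_{\cT}$ and $\varphi_{\cT'}$ differ in a single coordinate,
which is $\nu_{12}$ for the first and $\nu_{13}$ for the second. Their common
coordinates include $\nu_1,\dots,\nu_4$. We define the \textbf{weight} of a
monomial by
\[
w=\nu_{14}.
\]
The \textbf{type} of a variable $x_A$ is the set
$\{i:|A\cap B_i|\text{ is odd}\}$, a subset of $\{1,2,3,4\}$ of even size. The
values of our three functions on a variable depend only on its type:
\[
\begin{array}{c|cccc}
\text{type} & \emptyset,\ 1234 & 12,\ 34 & 13,\ 24 & 14,\ 23\\ \hline
\nu_{12} & 0&0&1&1\\
\nu_{13} & 0&1&0&1\\
w        & 0&1&1&0
\end{array}
\]
Let $k_P$ be the number of factors of type $P$ in a given monomial. We call the
monomial \textbf{reduced} if $k_{12}k_{34}=k_{13}k_{24}=0$.

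\begin{lem}\label{key}
\leavevmode
\begin{enumerate}
\item[(a)] In each $\cT$-class, and in each $\cT'$-class, the monomials of least
weight are exactly the reduced ones.
\item[(b)] Two reduced monomials lie in the same $\cT$-class if and only if they
lie in the same $\cT'$-class.
\end{enumerate}
\end{lem}

\begin{proof}
The numbers
\[
\alpha=k_{12}-k_{34}=\tfrac12(\nu_1+\nu_2-\nu_3-\nu_4),\qquad
\beta=k_{13}-k_{24}=\tfrac12(\nu_1-\nu_2+\nu_3-\nu_4)
\]
are constant on $\cT$-classes and on $\cT'$-classes. For a reduced monomial we
have $k_{12}+k_{34}=|\alpha|$ and $k_{13}+k_{24}=|\beta|$, so the table gives
\begin{align}
w&=|\alpha|+|\beta|,\label{weight}\\
\nu_{13}-\nu_{12}&=|\alpha|-|\beta|.\label{shift}
\end{align}
By \eqref{shift}, the values of $\varphi_{\cT}$ and $\varphi_{\cT'}$ on a
reduced monomial determine each other. This proves~(b).

By \eqref{weight}, all reduced monomials in a class have the same weight. For
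(a) it is therefore enough to show that a non-reduced monomial never has least
weight. Such a monomial has a factor $x_Ax_{A'}$ of types $(12,34)$ or
$(13,24)$. Put $B=B_1\cup B_2$ and \textbf{exchange along $B$}, that is, replace
this factor by $x_Cx_{C'}$, where
\[
C=(A\cap B)\cup(A'\setminus B),\qquad C'=(A'\cap B)\cup(A\setminus B).
\]
These sets have even size, because $|A\cap B|$ and $|A'\cap B|$ have the same
parity. Each edge of $\cT$ has a side contained in $B$ or in its complement, and
$C,C'$ cut out the same pair of subsets of that side as $A,A'$ do. So the
$\cT$-class is unchanged. The new types are $(1234,\emptyset)$ or $(14,23)$, so
the weight drops by two. This proves (a) for $\cT$. Interchanging the indices
$2$ and $3$ preserves the weight and reducedness, and gives (a) for $\cT'$.
\end{proof}

\begin{thm}\label{main}
Let $\cG$ and $\cG'$ be connected trivalent graphs, each having $n$ leaves and
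first Betti number $g$. Then their models $X(\cG)$ and $X(\cG')$ are
deformation equivalent in the projective toric variety
$\PP_{g,n}=\PP^{2^{n+2g-1}-1}\git(\CC^*)^g$.
\end{thm}

\begin{proof}
Write $\cG=\cG(\cT)$ and $\cG'=\cG(\cT')$. By Lemma~\ref{connected} we may
assume that $\cT'$ is a mutation of $\cT$, as above. Let $Q$ be the image of the
homomorphism of graded $\CC[t]$-algebras
\[
R[t]\longrightarrow\CC[\tau(\cG)][t],\qquad
m\longmapsto t^{w(m)}\chi^{\varphi_{\cT}(m)} .
\]
For $\omega\in\tau(\cG)$ let $\mu(\omega)$ be the least weight in the class
$\varphi_{\cT}^{-1}(\omega)$. The elements
$\varepsilon_\omega=t^{\mu(\omega)}\chi^\omega$ form a basis of $Q$ over
$\CC[t]$. Hence $\Proj Q\subset\PP_{g,n}\times\Aff^1$ is a flat family.

A monomial $m$ of the class $\varphi_{\cT}^{-1}(\omega)$ is sent to
$t^{w(m)-\mu(\omega)}\varepsilon_\omega$. Setting $t=1$ we recover
\eqref{embedding}, so the fiber over $1$ is $X(\cG)$. By Lemma~\ref{key}(a), the
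image of $m$ in $Q/tQ$ is $\varepsilon_\omega$ if $m$ is reduced, and zero
otherwise. So the fiber over $0$ is defined by the ideal $J\subset R$ which is
the linear span of
\begin{itemize}
\item the non-reduced monomials of $R$, and
\item the differences of reduced monomials of $R$ lying in the same $\cT$-class.
\end{itemize}
The same construction for $\cT'$ gives a flat family with fiber $X(\cG')$
over~$1$. By Lemma~\ref{key}(b), its fiber over $0$ is defined by the same ideal
$J$. Thus both models are deformation equivalent to $\Proj R/J$ in $\PP_{g,n}$.
\end{proof}

\subsection{Integral fibers.}\label{s_integral}

The proof of the theorem is complete. Its families may pass through reducible
schemes, whereas in \cite{BW} and \cite{Bu} models related by a mutation are
fibers of a single family over an irreducible base. For a reader who wants that
property, we show that reduced monomials provide it too. We keep the notation of
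Section~\ref{s_general}, and borrow from \cite{BW} the idea of moving two
quadrics.

\begin{prop}
Let $\cT'$ be a mutation of $\cT$. There is a flat family in
$\PP_{g,n}\times\Aff^1$ with integral fibers whose fibers over $0$ and $1$ are
$X(\cG(\cT))$ and $X(\cG(\cT'))$.
\end{prop}

\begin{proof}
Take a variable $y_P$ of degree one for each of the eight types. Put
$q=y_\emptyset y_{1234}$, $q'=y_{14}y_{23}$ and
\[
Y=\CC[t][y_P]\big/\bigl(\,y_{12}y_{34}-(1-t)q-tq',\quad
y_{13}y_{24}-tq-(1-t)q'\,\bigr).
\]
This ring is obtained from $\CC[t][y_\emptyset,y_{1234},y_{14},y_{23}]$ by two
extensions of the form $D\subset D[y,y']/(yy'-b)$. Such an extension has the
$D$-basis $1,y^i,(y')^i$ with $i\ge1$, and it embeds in $D[y,y^{-1}]$ if $D$ is a
domain and $b\ne0$. Hence the reduced monomials in the $y_P$ form a
$\CC[t]$-basis of $Y$, and $Y/(t-c)$ is a domain for every $c\in\CC$.

Adjoin a variable $z_e$ of degree zero for each edge $e\ne e_0$ of $\cT$, and
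let $Q$ be the image of the homomorphism
\[
\theta\colon R[t]\longrightarrow Y[z],\qquad
m\longmapsto\prod_P y_P^{k_P(m)}\prod_{e\ne e_0}z_e^{\nu_{B_e}(m)} .
\]
If $m$ is not reduced, choose a factor of types $(12,34)$ or $(13,24)$. Let $m'$
and $m''$ result from exchanging it along $B_1\cup B_2$ and along $B_1\cup B_3$,
respectively. Both lie in $R$ and have smaller weight than $m$, and the relations
of $Y$ give
\begin{equation}\label{rewrite}
\theta(m)=(1-t)\,\theta(m')+t\,\theta(m'').
\end{equation}
So $Q$ is spanned over $\CC[t]$ by the images of reduced monomials, which belong
to the monomial basis of $Y[z]$. Thus $Q$ is a free direct summand of $Y[z]$.
Consequently $\Proj Q$ is flat over $\Aff^1$, and $Q/(t-c)Q$ is a subring of the
domain $Y[z]/(t-c)$.

For a reduced monomial $m$, the element $\theta(m)$ determines
$\varphi_{\cT}(m)$ by the table. The converse also holds. Indeed, $\alpha$ and
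$\beta$ determine $k_{12},k_{34},k_{13},k_{24}$. Next,
\[
k_{14}+k_{23}=\nu_{12}-|\beta|,\qquad
k_{14}-k_{23}=\tfrac12(\nu_1-\nu_2-\nu_3+\nu_4),
\]
and finally $\nu_1$ gives $k_{1234}$ and the degree gives $k_\emptyset$.
Modulo $t$, the rule \eqref{rewrite} stays within a $\cT$-class. Therefore
$R\to Q/tQ$ sends all monomials of a $\cT$-class to one basis element, and
different classes to different ones. Its kernel is that of \eqref{embedding}, so
the fiber over $0$ is $X(\cG(\cT))$. The symmetry $2\leftrightarrow3$,
$t\leftrightarrow1-t$ identifies the fiber over~$1$.
\end{proof}

\section{Hilbert function.}\label{s_hilbert}

For a graph $\cG$ with leaves numbered $1,\dots,n$, the ring $\CC[\tau(\cG)]$ is
graded by $\ZZ^{1+n}$, using the degree and the values on the petioles. We
recover the invariance of the multigraded Hilbert function \cite[Thm~4.5]{Bu}.

\begin{cor}
For a connected trivalent graph $\cG$, the $\ZZ^{1+n}$-graded Hilbert function
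of $\CC[\tau(\cG)]$ depends only on $g$ and $n$.
\end{cor}

\begin{proof}
By Lemma~\ref{connected} it suffices to compare $\cG(\cT)$ and $\cG(\cT')$ for
one mutation. By Lemma~\ref{key}, the rule
$\varphi_{\cT}(m)\mapsto\varphi_{\cT'}(m)$, for reduced monomials $m\in R$, is a
well-defined bijection $\tau(\cG(\cT))\to\tau(\cG(\cT'))$. It changes only the
value on the inner edge $e_0$.
\end{proof}

\begin{rmk}
Let $u_1,\dots,u_4$ be the values on the four edges of $\cT$ adjacent to $e_0$.
By \eqref{shift}, the bijection adds
\[
\max(u_1+u_2,\,u_3+u_4)-\max(u_1+u_3,\,u_2+u_4)
\]
to the value on $e_0$. This is the map of Wakabayashi \cite{Wa}, in the form
given in \cite[\S3]{FPRR}.
\end{rmk}

\begin{thebibliography}{FPRR}

\bibitem[Bu]{Bu} W.~Buczy\'nska,
\emph{Phylogenetic toric varieties on graphs},
J. Algebraic Combin. 35 (2012), 421--460.
Theorem numbers refer to arXiv:1004.1183.

\bibitem[BW]{BW} W.~Buczy\'nska and J.~A.~Wi\'sniewski,
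\emph{On geometry of binary symmetric models of phylogenetic trees},
J. Eur. Math. Soc. 9 (2007), 609--635.

\bibitem[Ei]{Ei} D.~Eisenbud,
\emph{Commutative algebra with a view toward algebraic geometry},
Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[EH]{EH} L.~Escobar and M.~Harada,
\emph{Wall-crossing for Newton--Okounkov bodies and the tropical Grassmannian},
with an appendix by N.~Ilten, arXiv:1912.04809.

\bibitem[FPRR]{FPRR} C.~G.~Fernandes, J.~C.~de Pina, J.~L.~Ram\'irez Alfons\'in
and S.~Robins,
\emph{Cubic graphs, their Ehrhart quasi-polynomials, and a scissors congruence
phenomenon}, arXiv:1802.07164.

\bibitem[Ma]{Ma} C.~Manon,
\emph{The algebra of conformal blocks}, arXiv:0910.0577.

\bibitem[Ro]{Ro} D.~F.~Robinson,
\emph{Comparison of labeled trees with valency three},
J. Combin. Theory Ser. B 11 (1971), 105--119.

\bibitem[SS]{SS} B.~Sturmfels and S.~Sullivant,
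\emph{Toric ideals of phylogenetic invariants},
J. Comput. Biol. 12 (2005), 204--228.

\bibitem[SX]{SX} B.~Sturmfels and Z.~Xu,
\emph{Sagbi bases of Cox--Nagata rings},
J. Eur. Math. Soc. 12 (2010), 429--459.

\bibitem[Wa]{Wa} Y.~Wakabayashi,
\emph{Spin networks, Ehrhart quasipolynomials, and combinatorics of dormant
indigenous bundles}, Kyoto J. Math. 59 (2019), 649--684.

\end{thebibliography}

\end{document}
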